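\documentclass[a4paper]{amsart}

\usepackage[a4paper,hmargin=3cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\escpr}[1]{\big\langle#1\big\rangle}
\newcommand{\ovh}{\overline{H}_P}
\newcommand{\C}{\operatorname{Cap}}
\DeclareMathOperator{\divv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Parabolicity criteria by integration by parts]
{Parabolicity criteria and capacity comparisons \\ for submanifolds in model manifolds with weights: \\ a proof by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


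\begin{abstract}
Let $P$ be a properly immersed submanifold of a model space with a weight $e^h$. Under a radial bound involving $\nabla h$ and the $h$-mean curvature, Hurtado, Palmer and Rosales compared the $h$-capacity of the extrinsic balls of $P$ with that of the balls of a weighted model, and obtained criteria for $P$ to be $h$-parabolic or $h$-hyperbolic. We give a self-contained proof of these comparisons and criteria, with the same hypotheses and constants. Each comparison comes from one explicit test function in Green's formula. No Dirichlet problem is solved and no maximum principle is used.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
\label{sec:intro}

A Riemannian manifold with a weight $e^h$ carries the operator $\Delta^h=\Delta+\escpr{\nabla h,\nabla\,\cdot\,}$. It is \emph{$h$-parabolic} if the constants are the only solutions of $\Delta^hz\geq0$ that are bounded above, and \emph{$h$-hyperbolic} if there are others. For a submanifold, one would like to decide between these two cases from the extrinsic geometry.

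Hurtado, Palmer and Rosales did so for a submanifold $P^n$ properly immersed in a rotationally symmetric manifold with an arbitrary weight. Their main result is a pair of statements \cite[Thms.~3.2 and 3.3]{hpr}. The first bounds the capacity of the extrinsic balls of $P$ from above in terms of an $n$-dimensional weighted model, and transfers parabolicity from the model to $P$. The second, under the opposite hypotheses, gives a lower bound and transfers hyperbolicity. These criteria underlie the half-space and Bernstein-type theorems of \cite[Sect.~4]{hpr}. Their unweighted antecedents are due to Esteve and Palmer~\cite{ep} and to Markvorsen and Palmer~\cite{mp}, and they were extended to ambient manifolds with curvature bounds in \cite[Sect.~5]{hpr2}.

The method of \cite{hpr}, shared by \cite{ep} and \cite{hpr2}, goes through the capacity potential. One selects smooth extrinsic annuli by Sard's theorem, solves a Dirichlet problem on each of them, and expresses the capacity through the normal derivative of the solution. The maximum principle and Hopf's lemma compare this derivative with that of a radial function transplanted from the model. One then lets the outer radius diverge and invokes the theorem that characterizes parabolicity by capacities.

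In this note we show that the transplanted function $u$ suffices by itself. Normalize it to vanish on the boundary of the extrinsic ball, and let $L$ be its limit at infinity. We multiply $\Delta^h_Pu$ by
\[
\Big(1-\frac{u_+}{T}\Big)_+\qquad\text{or}\qquad\frac{L\,\phi^2}{L-u_+},
\]
where $0<T<L$ and $\phi$ is any competitor for the capacity, and integrate by parts. The first choice gives the upper bound and the second gives the lower bound. The Liouville property takes one more integration by parts, and in the hyperbolic case $(u_+)^3$ is an explicit counterexample to it. Thus none of the theorems listed in the previous paragraph is needed. Besides calculus on submanifolds, we only use the divergence theorem and the smoothing of Lipschitz functions.

The ingredients are known; our contribution is to combine them into a proof of the full statements. The function $u$ and the sign of its Laplacian come from \cite{mp,ep,hpr}. Our Lemma~\ref{lem:laplacian} is a case of \cite[Lem.~3.1]{hpr}, which we prove again by a standard computation with a conformal vector field, cf.~\cite{alr}. The test function $\phi^2/v$ goes back to Picone~\cite{picone}, and Lemma~\ref{lem:liouville} is the classical logarithmic Caccioppoli inequality. Positive superharmonic functions are used in a similar way to obtain Hardy inequalities, see D'Ambrosio and Dipierro~\cite{dd} and, for transplanted functions on minimal submanifolds, Bianchini, Mari and Rigoli~\cite[Sect.~5]{bmr}. Lemma~\ref{lem:flux}\,(i) is a quantitative form of Khas'minskii's parabolicity test, for which see \cite{grigoryan,pps}. Finally, Gimeno and Markvorsen~\cite[Sect.~2]{gm} bounded the capacity of extrinsic annuli in unweighted minimal submanifolds from both sides by fluxes of the distance function.

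There are two further sections. Section~\ref{sec:prelim} fixes the notation and proves two lemmas valid on any weighted manifold. Section~\ref{sec:criteria} computes $\Delta^h_Pu$ and proves the criteria, stated as Theorems~\ref{th:parabolic} and \ref{th:hyperbolic}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Capacity and flux in weighted manifolds}
\noindent

Let $N$ be a connected Riemannian manifold without boundary and let $h\in C^1(N)$. We write $dv_h:=e^h\,dv$ and $da_h:=e^h\,da$ for the weighted elements of volume and area, $A_h$ for the weighted area, and $s_+:=\max\{s,0\}$. We say that $N$ is \emph{$h$-parabolic} if every $z\in C^2(N)$ with $\Delta^hz\geq0$ and $\sup z<\infty$ is constant, and \emph{$h$-hyperbolic} if not. The \emph{$h$-capacity} of a precompact open set $D$ is
\[
\C^h(D):=\inf_\phi\int_N|\nabla\phi|^2\,dv_h,
\]
where the \emph{competitors} $\phi$ are the compactly supported Lipschitz functions with $0\leq\phi\leq1$ and $\phi=1$ on $\overline D$. Smooth competitors give the same infimum, as one sees by mollifying $\min\{1,(1+\varepsilon)\phi\}$.

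We use two identities. Since $e^h\Delta^hu=\divv(e^h\nabla u)$, the divergence theorem gives Green's formula
\begin{equation}
\label{eq:green}
-\int_N\escpr{\nabla\eta,\nabla u}\,dv_h=\int_N\eta\,\Delta^hu\,dv_h
\end{equation}
for $u\in C^2(N)$ and $\eta$ Lipschitz with compact support. For $v>0$, expanding both sides gives Picone's identity
\begin{equation}
\label{eq:picone}
\Big\langle\nabla\frac{\phi^2}{v},\nabla v\Big\rangle=|\nabla\phi|^2-\Big|\nabla\phi-\frac{\phi}{v}\,\nabla v\Big|^2.
\end{equation}
Throughout, a real number divided by $\infty$ is $0$.

\begin{lemma}
\label{lem:flux}
Let $0<L\leq\infty$, and let $u:N\to(-\infty,L)$ be a $C^2$ function such that $\{u\leq T\}$ is compact for every $T<L$. Put $D:=\{u<0\}$ and $F:=\int_D\Delta^hu\,dv_h$.
\begin{itemize}
\item[(i)] If $\Delta^hu\leq0$ on $N\setminus D$, then $\C^h(D)\leq F/L$.
\item[(ii)] If $\Delta^hu\geq0$ on $N\setminus D$, then $\C^h(D)\geq F/L$.
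\end{itemize}
\end{lemma}

\begin{proof}
If $\eta\geq0$ and $\eta=1$ on $D$, the right side of \eqref{eq:green} is at most $F$ in case (i), and at least $F$ in case (ii).

(i) For $0<T<L$ take the competitor $\eta:=(1-u_+/T)_+$. Almost everywhere $\nabla\eta$ equals $-\nabla u/T$ or $0$, so
\[
T\,\C^h(D)\leq T\int_N|\nabla\eta|^2\,dv_h=-\int_N\escpr{\nabla\eta,\nabla u}\,dv_h\leq F.
\]
Divide by $T$ and let $T\to L$.

(ii) We may assume $L<\infty$. For a competitor $\phi$ take $\eta:=L\phi^2/(L-u_+)$. On $\{u>0\}$, identity \eqref{eq:picone} with $v=L-u$ gives $-\escpr{\nabla\eta,\nabla u}\leq L\,|\nabla\phi|^2$. This inequality then holds almost everywhere in $N$, because $\nabla\eta=0$ on $D$ and $\nabla u=0$ almost everywhere on $\{u=0\}$. Hence
\[
F\leq-\int_N\escpr{\nabla\eta,\nabla u}\,dv_h\leq L\int_N|\nabla\phi|^2\,dv_h.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:liouville}
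If $v\in C^2(N)$ is positive and $\Delta^hv\leq0$, then $\int_D|\nabla\log v|^2\,dv_h\leq\C^h(D)$ for every precompact open set $D$.
\end{lemma}

\begin{proof}
Any competitor $\phi$ equals $1$ on $D$, so \eqref{eq:green} and \eqref{eq:picone} yield
\[
0\leq\int_N\Big\langle\nabla\frac{\phi^2}{v},\nabla v\Big\rangle\,dv_h\leq\int_N|\nabla\phi|^2\,dv_h-\int_D|\nabla\log v|^2\,dv_h.\qedhere
\]
\end{proof}

\subsection{Submanifolds and weighted mean curvature}
\noindent

Let $P^n$ be a smooth connected manifold without boundary, immersed in a Riemannian manifold $M$ with a $C^1$ weight $e^h$. It inherits a metric and a weight, and we denote by $\nabla_P$, $\Delta^h_P$ and $\C^h_P$ its gradient, weighted Laplacian and capacity. A vector field $X$ along $P$ splits into a tangent part $X^\top$ and a normal part $X^\bot$. We set $\divv_PX:=\sum_i\escpr{\nabla_{e_i}X,e_i}$, where $\{e_i\}$ is an orthonormal tangent frame of $P$ and the connection is that of $M$.

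The mean curvature vector $\ovh$ is the normal field determined by $\divv_PX^\bot=-\escpr{n\ovh,X}$, and the \emph{$h$-mean curvature vector} is $\ovh^h:=n\ovh-(\nabla h)^\bot$. By these definitions, the weighted divergence of $X^\top$ is
\begin{equation}
\label{eq:div}
\divv_PX^\top+\escpr{\nabla h,X^\top}=\divv_PX+\escpr{\nabla h+\ovh^h,X}.
\end{equation}

\subsection{Model spaces}
\noindent

A \emph{model space} $M^m_w$ is a complete $m$-dimensional Riemannian manifold with a pole $o$ whose metric, in geodesic polar coordinates about $o$, is $g=dr^2+w(r)^2\,d\theta^2$. Here $r$ is the distance to $o$ and $d\theta^2$ is the metric of the unit sphere. The spheres about $o$ have mean curvature $H:=w'/w$.

The field $X:=w(r)\,\nabla r$ is conformal on $M^m_w\setminus\{o\}$. Indeed, the Lie derivative along $X$ satisfies $\mathcal L_X\,dr=w'\,dr$, $\mathcal L_X\,w=w'\,w$ and $\mathcal L_X\,d\theta^2=0$, so that $\mathcal L_X\,g=2w'g$. This means that $\escpr{\nabla_eX,e}=w'(r)$ for every unit vector $e$. On any submanifold $P^n$ we therefore have
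\begin{equation}
\label{eq:conformal}
\divv_PX=n\,w'(r)=n\,H(r)\,w(r).
\end{equation}

\section{The parabolicity and hyperbolicity criteria}
\label{sec:criteria}

We keep the following data fixed, as in \cite[Sect.~3]{hpr}. The submanifold $P^n$ is non-compact and properly immersed in a model space $M^m_w$ with weight $e^h$. Its \emph{extrinsic balls} $D_t:=\{p\in P\,;\,r(p)<t\}$ are precompact and cover $P$. We are given $t_0>0$ and a continuous function $\alpha:[t_0,\infty)\to\rr$. The comparison space is $M^n_w$ with a radial $C^1$ weight $e^{f(r)}$, where $f(t)=\int_{t_0}^t\alpha(s)\,ds$ for $t\geq t_0$. Its open ball $B^n_t$ of radius $t$ about the pole is bounded by a sphere $S^{n-1}_t$ of weighted area
\[
A(t):=A_f(S^{n-1}_t)=c_n\,w(t)^{n-1}\,e^{f(t)},
\]
where $c_n$ is the area of the unit sphere of $\rr^n$.

For $\rho\geq t_0$ define
\begin{equation}
\label{eq:u}
u:=\int_\rho^r\frac{\chi(t)}{A(t)}\,dt,\qquad L:=\int_\rho^\infty\frac{dt}{A(t)},
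\end{equation}
where $\chi\geq0$ is smooth, vanishes near $0$ and equals $1$ on $[\rho/2,\infty)$. The only role of $\chi$ is to make $u$ of class $C^2$ at the pole. On $P$ we have $u<L$ and $\{u<0\}=D_\rho$. By properness, $\{u\leq T\}$ is compact for $T<L$, so we are in the setting of Lemma~\ref{lem:flux}. If $\ptl D_\rho$ is smooth, the outer normal derivative of $r$ along it is $|\nabla_Pr|$, and the divergence theorem gives\footnote{We do not need $\rho$ to be a regular value. If $D_\rho$ lies on both sides, or on neither side, of a piece of $\{r=\rho\}$, then this piece consists of local extrema of $r|_P$ and contributes nothing.}
\begin{equation}
\label{eq:flux}
F=\int_{D_\rho}\Delta^h_Pu\,dv_h=\frac{1}{A(\rho)}\int_{\ptl D_\rho}|\nabla_Pr|\,da_h.
\end{equation}

\begin{lemma}
\label{lem:laplacian}
On $P\setminus D_\rho$ we have
\[
A(r)\,\Delta^h_Pu=\Big(\escpr{\nabla h+\ovh^h,\nabla r}-\alpha(r)\Big)+\big(nH(r)+\alpha(r)\big)\big(1-|\nabla_Pr|^2\big).
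\]
\end{lemma}

\begin{proof}
Where $r>\rho/2$ we have $\nabla_Pu=X^\top/G(r)$, with $G:=wA=c_n\,w^ne^f$. Note that $G'/G=nH+\alpha$ on $[t_0,\infty)$. The product rule, \eqref{eq:div} and \eqref{eq:conformal} give
\[
\Delta^h_Pu=\frac{w(r)}{G(r)}\,\Big(nH(r)+\escpr{\nabla h+\ovh^h,\nabla r}-\big(nH(r)+\alpha(r)\big)\,|\nabla_Pr|^2\Big).\qedhere
\]
\end{proof}

Nothing above requires positive codimension. Taking $P=M^n_w$ and $h=f(r)$, we find that $\Delta^fu=0$ outside $B^n_\rho$ and that $F=1$. Both parts of Lemma~\ref{lem:flux} apply, and we recover the known value
\begin{equation}
\label{eq:model}
\C^f(B^n_\rho)=1/L.
\end{equation}

We can now prove the two criteria, beginning with the parabolic one.

\begin{theorem}[{\cite[Thm.~3.2]{hpr}}]
\label{th:parabolic}
With the data fixed above, assume that on $P\setminus D_{t_0}$
\begin{itemize}
\item[(A)] $\escpr{\nabla h,\nabla r}+\escpr{\ovh^h,\nabla r}\leq\alpha(r)$,
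\item[(B)] $nH(r)+\alpha(r)\leq0$.
\end{itemize}
Then, whenever $\rho\geq t_0$ and $\ptl D_\rho$ is smooth,
\begin{equation}
\label{eq:upper}
\C^h_P(D_\rho)\leq\frac{\C^f(B^n_\rho)}{A_f(S^{n-1}_\rho)}\int_{\ptl D_\rho}|\nabla_Pr|\,da_h\leq\frac{\C^f(B^n_\rho)}{A_f(S^{n-1}_\rho)}\,A_h(\ptl D_\rho).
\end{equation}
If in addition $\int_{t_0}^\infty A_f(S^{n-1}_t)^{-1}\,dt=\infty$, then $P$ is $h$-parabolic.
\end{theorem}

\begin{proof}
Let $\rho\geq t_0$ be arbitrary. Since $|\nabla_Pr|\leq1$, Lemma~\ref{lem:laplacian} together with (A) and (B) shows that $\Delta^h_Pu\leq0$ on $P\setminus D_\rho$. Hence $\C^h_P(D_\rho)\leq F/L$ by Lemma~\ref{lem:flux}\,(i). When $\ptl D_\rho$ is smooth, \eqref{eq:flux} and \eqref{eq:model} turn this into \eqref{eq:upper}.

If the integral diverges, then $L=\infty$ and $\C^h_P(D_\rho)=0$ for every $\rho\geq t_0$. Let $z\in C^2(P)$ be bounded above with $\Delta^h_Pz\geq0$. Lemma~\ref{lem:liouville} applied to $v:=1+\sup z-z$ shows that $\nabla_Pz=0$ on every $D_\rho$. So $z$ is constant.
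\end{proof}

\begin{theorem}[{\cite[Thm.~3.3]{hpr}}]
\label{th:hyperbolic}
With the data fixed above, assume that on $P\setminus D_{t_0}$
\begin{itemize}
\item[(A)] $\escpr{\nabla h,\nabla r}+\escpr{\ovh^h,\nabla r}\geq\alpha(r)$,
\item[(B)] $nH(r)+\alpha(r)\geq0$.
\end{itemize}
Then, whenever $\rho\geq t_0$ and $\ptl D_\rho$ is smooth,
\begin{equation}
\label{eq:lower}
\C^h_P(D_\rho)\geq\frac{\C^f(B^n_\rho)}{A_f(S^{n-1}_\rho)}\int_{\ptl D_\rho}|\nabla_Pr|\,da_h.
\end{equation}
If in addition $\int_{t_0}^\infty A_f(S^{n-1}_t)^{-1}\,dt<\infty$, then $P$ is $h$-hyperbolic.
\end{theorem}

\begin{proof}
For any $\rho\geq t_0$, Lemma~\ref{lem:laplacian} now shows that $\Delta^h_Pu\geq0$ on $P\setminus D_\rho$. Hence $\C^h_P(D_\rho)\geq F/L$ by Lemma~\ref{lem:flux}\,(ii). When $\ptl D_\rho$ is smooth this is \eqref{eq:lower}, by \eqref{eq:flux} and \eqref{eq:model}.

If the integral converges, then $L<\infty$. The function $z:=(u_+)^3$ is of class $C^2$, and
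\[
\Delta^h_Pz=3\,(u_+)^2\,\Delta^h_Pu+6\,u_+\,|\nabla_Pu|^2\geq0\quad\text{on }P.
\]
We have $z<L^3$ everywhere. On the other hand $\sup z=L^3$, because $r$ is unbounded on the non-compact, properly immersed submanifold $P$. Thus $z$ is bounded and not constant.
\end{proof}

We end with two comments on the hypotheses.

\begin{remarks}
1. Connectedness, a standing convention for weighted manifolds in \cite[Sect.~2.1]{hpr}, is used only in the last sentence of the proof of Theorem~\ref{th:parabolic}. Without it, $z$ is constant on each component and everything else is unchanged.

2. The symmetry of the ambient space enters only through \eqref{eq:conformal}, and each theorem needs only one of the two inequalities contained in it. Suppose that $M$ is any manifold with a pole in which $\operatorname{Hess}r\leq H(r)\,(g-dr^2)$. Then, for every unit vector $e$,
\[
\escpr{\nabla_eX,e}=w'(r)\,\escpr{\nabla r,e}^2+w(r)\,(\operatorname{Hess}r)(e,e)\leq w'(r).
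\]
So Lemma~\ref{lem:laplacian} holds with $\leq$ in place of equality, and the proof of Theorem~\ref{th:parabolic} applies to submanifolds of $M$. The opposite Hessian bound gives Theorem~\ref{th:hyperbolic} in the same way. By the Hessian comparison theorem \cite[Thm.~A]{gw}, the first bound holds if the radial sectional curvatures of $M$ are at least $-w''(r)/w(r)$, and the second holds if they are at most $-w''(r)/w(r)$. Ambient spaces of this kind are considered in \cite{ep} and \cite{hpr2}.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{alr}
L.~J. Al\'ias, J.~H. de Lira and M.~Rigoli, \emph{Mean curvature flow solitons in the presence of conformal vector fields}, arXiv:1707.07132.

\bibitem{bmr}
B.~Bianchini, L.~Mari and M.~Rigoli, \emph{Yamabe type equations with a sign-changing nonlinearity, and the prescribed curvature problem}, arXiv:1404.3118.

\bibitem{dd}
L.~D'Ambrosio and S.~Dipierro, \emph{Hardy inequalities on Riemannian manifolds and applications}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{31} (2014), 449--475.

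\bibitem{ep}
A.~Esteve and V.~Palmer, \emph{On the characterization of parabolicity and hyperbolicity of submanifolds}, arXiv:0909.0422.

\bibitem{gm}
V.~Gimeno and S.~Markvorsen, \emph{Ends, fundamental tones, and capacities of minimal submanifolds via extrinsic comparison theory}, arXiv:1401.1329.

\bibitem{gw}
R.~E. Greene and H.~Wu, \emph{Function theory on manifolds which possess a pole}, Lecture Notes in Mathematics, vol.~699, Springer, Berlin, 1979.

\bibitem{grigoryan}
A.~Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. (N.S.) \textbf{36} (1999), 135--249.

\bibitem{hpr}
A.~Hurtado, V.~Palmer and C.~Rosales, \emph{Parabolicity criteria and characterization results for submanifolds of bounded mean curvature in model manifolds with weights}, arXiv:1805.10055.

\bibitem{hpr2}
A.~Hurtado, V.~Palmer and C.~Rosales, \emph{Intrinsic and extrinsic comparison results for isoperimetric quotients and capacities in weighted manifolds}, arXiv:1907.07920.

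\bibitem{mp}
S.~Markvorsen and V.~Palmer, \emph{How to obtain transience from bounded radial mean curvature}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3459--3479.

\bibitem{pps}
L.~F. Pessoa, S.~Pigola and A.~G. Setti, \emph{Volume growth and parabolicity for non-symmetric operators}, arXiv:2610.14375.

\bibitem{picone}
M.~Picone, \emph{Sui valori eccezionali di un parametro da cui dipende un'equazione differenziale lineare ordinaria del second'ordine}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{11} (1910).

\end{thebibliography}

\end{document}
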